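# Cavities with a re-entrant jet: existence in the axisymmetric case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A body in a fast stream of water trails a cavity of constant pressure. In the re-entrant jet model of 1946, the free surface turns back at the end of the cavity and forms a jet directed upstream. Plane flows of this kind are constructed by conformal mapping. For bodies of revolution no existence proof seems to be known.

We prove that an axisymmetric flow with a re-entrant jet exists if and only if the cavitation number is positive. The result holds for every obstacle whose meridian is smooth and concave towards the stream. This class contains the circular disc, all circular cones, and all spherical cups shallower than a hemisphere. The free streamline is analytic and strictly convex, and the pressure is smallest in the cavity.

The proof represents the curvature of the free streamline by a measure. We obtain this measure as the logarithmic equilibrium measure in an external field which it generates itself. The equilibrium inequality bounds the speed on the free surface from below, and a maximum principle bounds it from above by the same constant.

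MSC-Classification (2020): 76B10, 35R35, 31A15.

## 1. Introduction

When water passes a sharp-edged body fast enough, it separates at the edge and encloses a cavity filled with vapour. By Bernoulli's law the speed on the surface of the cavity is constant. We normalize this speed to $1$ and write $U$ for the speed of the oncoming stream. The cavitation number is $\sigma=U^{-2}-1$.

The value $\sigma=0$ corresponds to the infinite cavity of Helmholtz and Kirchhoff. Observed cavities have $\sigma>0$ and finite length. A surface of constant speed cannot close at a stagnation point, so the rear end has to be modelled. Riabouchinsky closed the cavity by a fictitious second body. Efros [E46], Gilbarg and Rock [GR46], and Kreisel [Kr46] instead let the free surface fold back into a jet, as is seen in experiments. The jet is continued to infinity on a second sheet of the flow region. The **re-entrant jet problem** thus asks for a free surface and a velocity field $\mathbf u$ with

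$$
\left.\begin{array}{cl}
\nabla\times\mathbf u=0,\quad \nabla\cdot\mathbf u=0&\text{in the liquid},\\
\mathbf u\cdot\mathbf n=0&\text{on the obstacle and the free surface},\\
|\mathbf u|=1&\text{on the free surface},\\
\mathbf u\to(U,0,0)&\text{at infinity in the stream},\\
\mathbf u\to(-1,0,0)&\text{at infinity in the jet}.
\end{array}\right\}\tag{1.1}
$$

For plane flows the problem is classical, see [GS50, BZ57, G60]. The existence theory for axisymmetric cavities begins with Garabedian, Lewy and Schiffer [GLS52], who obtained Riabouchinsky flows and infinite cavities from a minimum principle. Later work treats infinite cavities [CF82, LLWX26], jets from nozzles [ACF83], and finite cavities behind starlike obstacles [B93]. In these problems the flow region has one sheet. In (1.1) it has two, no rear wall fixes the length of the cavity, and the flux lost to the jet is unknown. To our knowledge (1.1) has not been solved for any body of revolution.

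We solve it here for all obstacles that are concave towards the stream (section 2). Following Levi-Civita [LC07] and Leray [L35], we parametrize the meridian section conformally and look for a fixed point. In axial symmetry the complex velocity is not holomorphic. Near the free streamline, however, it is the product of an explicit holomorphic factor and a continuous factor without zeros (section 3). This is a form of the similarity principle [BN54]. Such a factorization is used in [K25] to prescribe the modulus of an axisymmetric harmonic field on a fixed sphere.

In our case the logarithm of the speed becomes the potential of the curvature measure plus a continuous function. We replace the condition of constant speed by the equilibrium problem for this potential, and recover it afterwards from a maximum principle (section 4). This gives flows whose jet ends in a straight tube. Two flux identities and a circulation argument bound the cavity from above and the jet from below (section 5). The tube can then be moved to infinity (section 6). The appendices contain the facts needed about logarithmic potentials and about the symmetry axis.

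## 2. Formulation and results

We write $z=x+iy$ for a point of the meridian half-plane, where $y$ is the distance from the axis, and $r=|z|$. An axisymmetric flow is described by a stream function $\psi$ with

$$
\operatorname{div}\big(y^{-1}\nabla\psi\big)=0,\qquad u=\psi_y/y,\qquad v=-\psi_x/y,\qquad q=\sqrt{u^2+v^2}.\tag{2.1}
$$

The meridian $\mathcal N$ of the obstacle is an arc starting at $z=0$. Let $\Theta(\xi)$ be its inclination to the positive $x$-axis at the fraction $\xi$ of its length. Throughout we assume

$$
\Theta\in C^\infty([0,1]),\qquad \Theta'\ge0,\qquad 0<\alpha:=\Theta(0)\le\beta:=\Theta(1)<\pi.\tag{2.2}
$$

Constant $\Theta$ gives a cone, and $\Theta\equiv\pi/2$ gives the disc. The height of the end point of $\mathcal N$ is the radius $R$ of the obstacle.

Since the flow region overlaps itself, we describe it by a locally univalent map $z=f(\zeta)$ of the half-plane $\mathbb H=\{\zeta=t+i\tau:\tau>0\}$. The differential equation in (2.1) keeps its form in the variable $\zeta$, with $y=\operatorname{Im}f$, and

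$$
u-iv=\frac{\psi_\tau+i\psi_t}{y\,f'}.\tag{2.3}
$$

The curve $\Gamma=f((0,1))$ will consist of the obstacle and the free streamline. We denote its arc length by $\ell$, its inclination by $\theta$, and its curvature by $\kappa=d\theta/d\ell$. The liquid lies on its left.

**Problem $P_U(\mathcal N)$.** *Given $U>0$, find $a\in(0,1)$, $h>0$, a holomorphic map $f$ on $\mathbb H$ and a solution $\psi$ of (2.1), both continuous on $\overline{\mathbb H}\setminus\{1\}$, with the following properties.*

- **(P1)** *$f'$ is continuous and has no zeros on $\overline{\mathbb H}\setminus\{0,1\}$, $y>0$ on $\mathbb H\cup(0,1)$, and $f(\zeta)/\zeta$ has a positive limit at $\infty$. The map $f$ takes $(-\infty,0]$ onto the negative axis, $[0,a]$ onto $\mathcal N$, and $(1,\infty)$ onto the whole axis.*
- **(P2)** *$\psi=0$ on $(-\infty,1)$, $\psi=h^2/2$ on $(1,\infty)$, and $\psi-Uy^2/2$ is bounded.*
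- **(P3)** *The velocity is bounded and continuous on $\overline{\mathbb H}\setminus\{1\}$, and $q=1$ on $[a,1)$.*
- **(P4)** *As $\zeta\to1$, we have $x\to-\infty$, $y$ stays bounded, and $\psi-\frac12(h^2-y^2)\to0$. Along $\Gamma$ we have $\theta\to-\pi$.*

By (P1) the free streamline $f((a,1))$ leaves the rim of the obstacle tangentially. By (P2) and lemma B.2 the velocity tends to $(U,0)$ at $\zeta=\infty$. Condition (P4) describes a uniform jet of radius $h$ and velocity $(-1,0)$.

**Theorem 2.1.** *Let $\mathcal N$ satisfy (2.2). Problem $P_U(\mathcal N)$ has a solution if and only if $U<1$, that is, $\sigma>0$.*

**Theorem 2.2.** *For $0<U<1$ there is a solution with the following properties.*

*(a) $q<1$ on $\overline{\mathbb H}\setminus[a,1]$. The flow stagnates at the vertex of the obstacle and at a point of the downstream axis.*

*(b) The free streamline is real analytic, $\kappa<0$ on it, and its inclination decreases from $\beta$ to $-\pi$.*

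*(c) The drag $D=\pi\int_{\mathcal N}(1-q^2)\,y\,dy$ and the radius of the jet satisfy*

$$
D=\pi h^2(1+U),\qquad c_0R\le h<\frac{R}{\sqrt{2(1+U)}},
$$

*where $c_0>0$ depends only on $\alpha$ and $\beta$.*

Two comments are in order.

1. Statement (a) is Brillouin's condition that the pressure be smallest in the cavity. The formula for $D$ is the classical momentum balance, cf. [G60]. As in the plane model, the second sheet passes through the obstacle without interacting with it.

2. We do not prove uniqueness, and we do not treat strictly convex obstacles such as the sphere. On a convex wall the speed can exceed its value on the free surface, and lemma 3.3 below does not apply.

## 3. The flow in a prescribed region

Fix $p$ with $1<p<\pi/\beta$, depending only on $\beta$. Unless stated otherwise, constants $C$ and $c$ depend only on $\alpha$ and $\beta$. The logarithmic potential of a measure $\mu$ is

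$$
P^\mu(\zeta)=-\int\log|\zeta-s|\,d\mu(s).
$$

We call $(a,\nu,\mu)$ **admissible** if $0<a<1$ and the following conditions hold:

- $\nu$ is a positive measure of mass $\beta$ on $[0,a]$, and $\nu-\alpha\delta_0$ has a density in $L^p$;
- $\mu$ is a positive measure of mass $\pi+\beta$ on $[a,1]$, and $P^\mu(1)<\infty$;
- the closure condition

$$
\int s\,d(\mu-\nu)(s)=\pi\tag{3.1}
$$

is satisfied.

The left-hand side of (3.1) is at least $a(\pi+\alpha)$. Hence $a\le a_*:=\pi/(\pi+\alpha)<1$. We define the Schwarz–Christoffel map

$$
f'(\zeta)=\frac1{\zeta-1}\exp\Big(\frac1\pi\int\log(\zeta-s)\,d(\mu-\nu)(s)\Big),\qquad f(0)=0,\tag{3.2}
$$

with arguments in $[0,\pi]$, and put

$$
\theta(t)=(\nu-\mu)([0,t]),\qquad h=\pi\exp\Big(\frac{P^\nu(1)-P^\mu(1)}{\pi}\Big)>0.\tag{3.3}
$$

Then $\arg f'=\theta$ almost everywhere on $(0,1)$, and $f'>0$ on $(-\infty,0)\cup(1,\infty)$. So $\nu$ carries the turning of the obstacle and $\mu$ that of the free streamline.

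For $|\zeta|\le2$ the factor $\exp(-P^\mu/\pi)$ is bounded. Jensen's inequality for the probability measure $\nu/\beta$ therefore gives

$$
|f'(\zeta)|\le\frac{C}{|\zeta-1|}\int|\zeta-s|^{-\beta/\pi}\,d\nu(s).\tag{3.4}
$$

The potential of $\nu-\alpha\delta_0$ is continuous by Hölder's inequality. Thus for $|\zeta|\le 2$ we also have

$$
|f'(\zeta)|\le C'\,|\zeta|^{-\alpha/\pi}\,|\zeta-1|^{-1},\tag{3.5}
$$

where $C'$ depends in addition on the $L^p$-norm of the density. In particular, $f$ is continuous on $\overline{\mathbb H}\setminus\{1\}$ and locally Lipschitz near $(0,1)$.

**Lemma 3.1.** *Let the data be admissible and let $H=\sup_{(0,1)}y$.*

*(a) At infinity $f(\zeta)=\zeta+\mathrm{const}+O(1/\zeta)$. The map $f$ is increasing from $(-\infty,0]$ onto the negative axis and from $(1,\infty)$ onto the whole axis.*

*(b) As $\rho\to0$, the maps $f_\rho(\zeta)=f(1+\rho\zeta)-f(1+\rho)$ converge to $\frac h\pi\log\zeta$, locally uniformly on $\overline{\mathbb H}\setminus\{0\}$ and with locally bounded derivatives. Moreover, $x\to-\infty$ as $\zeta\to1$.*

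*(c) $y>0$ on $(0,1)$, $h\le H$, and $0\le y-\tau\le H$ in $\mathbb H$.*

*(d) $x\le C$ and $y\le C$ on $(0,1)$, and*

$$
\|f'\|_{L^p(0,a)}\le C,\qquad \int_0^a|f'|\,dt\ge a\,e^{-4/a}.\tag{3.6}
$$

*Proof.* By (3.1), $f'=1+O(\zeta^{-2})$ in $|\zeta|>1$, with real Laurent coefficients. So $f$ is single-valued there. As $f$ is real on $(-\infty,0)$, it is real on $(1,\infty)$ as well.

By (3.4), $(\zeta-1)f'$ is bounded near $1$. If $\arg(\zeta-1)\le\pi-\epsilon$ with $0<\epsilon<\pi/2$, then $|\zeta-s|\ge(1-s)\sin\epsilon$. Dominated convergence gives $(\zeta-1)f'\to h/\pi$ in such sectors. This proves the convergence of $f_\rho$ and shows that $f(1+\rho)\to-\infty$. Statements (a) and (b) follow, and $y(t)\to h$ as $t\uparrow1$.

On $(0,1)$ we have $y_t=|f'|\sin\theta$. The angle $\theta$ lies first in $(0,\pi)$ and then in $[-\pi,0]$. So $y$ rises from $0$ and then falls to $h$. The maximum principle for the bounded harmonic function $y-\tau$ completes the proof of (c).

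Put $\rho_0=(1-a_*)/2$. Since $p\beta<\pi$, (3.4) and Minkowski's inequality bound $f'$ in $L^p(0,1-\rho_0)$. For $\rho\le\rho_0$ the half-circle $|\zeta-1|=\rho$ has an image of length at most $C$. Together with $f(1+\rho)\le f(1+\rho_0)$, this gives the upper bounds in (d).

Finally, $\log|f'|\ge-P^\mu/\pi$ on $(0,1)$, and $\int_0^1P^\mu\,dt\le4\pi$. The lower bound in (3.6) follows from Jensen's inequality. ∎

**Lemma 3.2.** *For admissible data and $U,m\ge0$ there is exactly one solution $\psi$ of (2.1), continuous on $\overline{\mathbb H}\setminus\{1\}$, such that*

$$
\psi=0\ \text{ on }(-\infty,1),\qquad\psi=m\ \text{ on }(1,\infty),\qquad\psi-Uy^2/2\ \text{ is bounded}.
$$

*It has the following properties.*

*(a) $-UH^2/2\le\psi-Uy^2/2\le m$, and $\psi$ is of class $C^{1,\gamma}$ up to $(0,1)$ for every $\gamma<1$. If $m>0$, then $\psi_\tau>0$ on $(0,1)$.*

*(b) As $\rho\to0$, the functions $\psi(1+\rho\zeta)$ converge to $m\big(1-(\arg\zeta)^2/\pi^2\big)$, locally uniformly on $\overline{\mathbb H}\setminus\{0\}$ and locally in $C^1$ near the negative axis. The velocity tends to $(-2m/h^2,0)$ as $\zeta\to1$ with $\arg(\zeta-1)\le\pi-\epsilon$. If $1\notin\operatorname{supp}\mu$, no restriction on the argument is needed.*

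*(c) Let admissible data $(a_n,\nu_n,\mu_n)$, with densities bounded in $L^p$, converge weakly to admissible data $(a,\nu,\mu)$. Let $U_n\to U$ and $m_n\to m$. Then $f_n\to f$ and $\psi_n\to\psi$ locally uniformly on $\overline{\mathbb H}\setminus\{1\}$, and $\psi_n\to\psi$ locally in $C^1$ near $(0,1)$. Moreover, $P^{\nu_n}\to P^\nu$ locally uniformly off $0$, and $|f_n'|\to|f'|$ in $L^1(0,t)$ for each $t<1$.*

*Proof.* The functions $y^2$ and $|f-x_0|$, $x_0\in\mathbb R$, solve (2.1). Since $|f|\to\infty$ at $\zeta=1$ and $\zeta=\infty$, subtracting $\epsilon|f|$ shows that these two points may be ignored in the maximum principle for solutions bounded above. This gives uniqueness, the bounds in (a), and $\psi\ge0$.

Existence follows from Perron's method applied to $\psi-Uy^2/2$. At a boundary point $t_0\le0$ or $t_0>1$, the function $|f-f(t_0)|$ is a local barrier. Near $(0,1)$ the equation reads

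$$
\Delta\psi=y^{-1}\nabla y\cdot\nabla\psi\tag{3.7}
$$

and has locally bounded coefficients. So these boundary points are regular, and the boundary $W^{2,k}$-estimates for all $k<\infty$ [GT01, ch. 9] give the $C^{1,\gamma}$-regularity. Hopf's lemma gives $\psi_\tau>0$.

In (c), the potentials of $\nu_n-\alpha\delta_0$ are equicontinuous. The potentials $P^{\mu_n}$ converge pointwise in $\mathbb H$. They also converge in $L^1(0,1)$, as one sees by truncating the kernel. With (3.5) this proves the assertions on $f_n$ and $P^{\nu_n}$. The bounds, barriers and local estimates just used are uniform in $n$. Hence every subsequence of $(\psi_n)$ has a further subsequence converging as stated to a solution of the limit problem, and uniqueness identifies the limit.

The same compactness argument applies to $f_\rho$ and $\psi(1+\rho\zeta)$. The limit region is the strip $0<y<h$, and its unique bounded solution is $m(1-y^2/h^2)$. The velocities converge in the interior, and by lemma B.1 up to the axis. If $1\notin\operatorname{supp}\mu$, then $f'$ has a simple pole at $1$. In that case $f_\rho'$ converges on the negative axis too, and so do the velocities. This proves (b). ∎

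For $m>0$, formulas (2.3) and (3.2) give the representation on which the construction rests. On $(0,1)$,

$$
\log q=\frac1\pi P^\mu+g,\qquad g:=\log\frac{(1-t)\,\psi_\tau}{y}-\frac1\pi P^\nu.\tag{3.8}
$$

The function $g$ is continuous, however irregular $\mu$ may be. By lemma 3.2(c) it depends continuously on the data, locally uniformly on $(0,1)$.

The next lemma is the only place where the sign of the curvature of the obstacle enters through the flow equations. Irrotationality implies that on smooth parts of $\Gamma$

$$
\partial_nq=\kappa\,q,\tag{3.9}
$$

where $n$ is the normal pointing into the liquid.

**Lemma 3.3.** *Let $f$ satisfy (P1) for some arc $\mathcal N$, with $y$ bounded near $\zeta=1$. Let $\psi$ solve (2.1) and be constant on $(-\infty,1)$ and on $(1,\infty)$. Suppose that the velocity is bounded, is continuous on $\overline{\mathbb H}\setminus\{1\}$, and tends to $(U,0)$ at $\infty$. Let $q\le Q$ on a relatively closed set $Z\subset(0,1)$. If $\Gamma$ is smooth with $\kappa\ge0$ on $(0,1)\setminus(Z\cup\{a\})$, then $q\le\max(Q,U)$ everywhere.*

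*Proof.* In three dimensions $q^2$ is a sum of squares of harmonic functions. Hence $\operatorname{div}(y\nabla q^2)\ge0$ in $\mathbb H$.

Let $k>\max(Q,U)^2$ and $\omega=(q^2-k)_+$. This function is bounded and vanishes near $Z$ and near $\infty$. Let $\eta$ be a Lipschitz cut-off function vanishing near $0$, $a$ and $1$. Multiply the differential inequality by $\omega\eta^2$ and integrate by parts. The axis contributes nothing, by lemma B.1. On the remaining boundary $\partial_\tau q^2\ge0$ by (3.9). We obtain

$$
\int_{\mathbb H}y\,\eta^2|\nabla\omega|^2\le4\int_{\mathbb H}y\,\omega^2|\nabla\eta|^2 .
$$

With logarithmic cut-offs $\eta\to1$, the right-hand side tends to zero. So $\omega$ is constant, and therefore zero. ∎

## 4. The truncated problem

In this section the free streamline corresponds to an interval $[a,b]$ with $b<1$, and $f((b,1))$ is the wall of a straight tube. We always take $m=h^2/2$, so that the speed far down the tube is $1$. The speed $Q$ on the free streamline is left open.

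**Proposition 4.1.** *Let $0<U<1$, $0<\delta<1/2$ and $0<\varepsilon<1-a_*$. There are admissible data and numbers $b$ and $Q\ge1$ with the following properties.*

*(a) $\delta\le a<b\le1-\varepsilon$ and $\operatorname{supp}\mu\subset[a,b]$. Moreover, $a=\delta$ or $b=1-\varepsilon$.*

*(b) The arc $f([0,a])$ is a dilate of $\mathcal N$:*

$$
\theta(t)=\Theta\Big(\int_0^t|f'|\Big/\int_0^a|f'|\Big),\qquad0<t<a.\tag{4.1}
$$

*The density of $\nu-\alpha\delta_0$ is bounded in $L^p$ by a constant depending only on $\Theta$ and $\delta$.*

*(c) $f'$ is continuous and has no zeros on $\overline{\mathbb H}\setminus\{0,1\}$, and the velocity is continuous on $\overline{\mathbb H}\setminus\{1\}$. We have $q\le Q$ everywhere and $q=Q$ on $[a,b]$.*

*Proof.* *The set.* Let $\mathcal K$ consist of the pairs $(\lambda,w)$, where $\lambda$ is a probability measure on $[0,1]$ and $w$ is a probability density on $[0,1]$ with $\|w\|_{L^p}\le K$. The constant $K\ge1$ is chosen below. In the weak topologies $\mathcal K$ is convex, compact and metrizable.

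Given $(\lambda,w)$ and $0<a\le b<1$, define $\nu$ on $[0,a]$ by

$$
\nu([0,a\xi])=\Theta\Big(\int_0^\xi w\Big),\qquad0\le\xi\le1.
$$

Let $\mu$ be the image of $(\pi+\beta)\lambda$ under $\xi\mapsto a+(b-a)\xi$. The left-hand side of (3.1) is then

$$
\Phi(a,b)=(\pi+\beta-\bar\nu)\,a+(\pi+\beta)\,\bar\lambda\,(b-a).
$$

Here $\bar\lambda$ is the mean of $\lambda$, and $\bar\nu=a^{-1}\int s\,d\nu\in[0,\beta-\alpha]$ depends only on $w$.

Let $(a,b)$ move along two segments, from $(\delta,\delta)$ to $(\delta,1-\varepsilon)$ and on to $(1-\varepsilon,1-\varepsilon)$. At the start $\Phi\le(\pi+\beta)\delta<\pi$. At the end $\Phi\ge(\pi+\alpha)(1-\varepsilon)>\pi$. Since $\Phi$ is affine on each segment, it equals $\pi$ at exactly one point of the path. This point satisfies (a) and, being unique, depends continuously on $(\lambda,w)$. We have thus attached admissible data to every element of $\mathcal K$.

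*The map.* For these data let $\psi$ be given by lemma 3.2, and let $g$ be given by (3.8). Let $\mu'$ be the equilibrium measure of mass $\pi+\beta$ on $[a,b]$ in the field $g$ (lemma A.2). Let $\lambda'$ be the probability measure on $[0,1]$ that corresponds to $\mu'$ under the affine map above. Put

$$
w'(\xi)=|f'(a\xi)|\Big/\int_0^1|f'(a\xi')|\,d\xi' .
$$

By (3.6), $\|w'\|_{L^p}$ is bounded by a constant that depends on $\alpha,\beta,\delta$ but not on $K$. We take $K$ at least this large. Then $(\lambda,w)\mapsto(\lambda',w')$ maps $\mathcal K$ into itself.

This map is continuous. The number $h$, and hence $m$, depends continuously on the data because $b\le1-\varepsilon$. By lemma 3.2(c), $w'$ varies continuously in $L^1$, and hence weakly in $L^p$. By the same lemma, $g(a+(b-a)\xi)$ varies continuously in $C([0,1])$. An affine change of variable alters the logarithmic energy only by a constant, so lemma A.2 gives the continuity of $\lambda'$. The Schauder–Tychonoff theorem now yields a fixed point.

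*The fixed point.* The identity $w'=w$ gives (b). The identity $\mu'=\mu$, lemma A.2 and (3.8) give a constant $Q>0$ such that

$$
q\ge Q\ \text{ on }[a,b],\qquad q=Q\ \text{ on }\operatorname{supp}\mu.\tag{4.2}
$$

They also show that $P^\mu$ is finite and continuous. In particular $\mu$ has no atoms. So both $\log|f'|$ and $\arg f'$ are continuous on $\overline{\mathbb H}\setminus\{0,1\}$. By (2.3), lemma 3.2 and appendix B, the velocity is bounded and is continuous on $\overline{\mathbb H}\setminus\{1\}$.

Apply lemma 3.3 with $Z=\operatorname{supp}\mu$. Off $Z$, the curve $\Gamma$ consists of the obstacle, where $\kappa\ge0$ by (2.2), and of straight pieces. Hence $q\le\max(Q,U)$. Since $q\to1>U$ in the tube, it follows that $Q\ge1$ and $q\le Q$. Together with (4.2) this proves (c). ∎

## 5. Estimates of the cavity and the jet

We now show that the obstacle and the jet cannot become small in comparison with the cavity. In this section $R=y(a)$ is the radius of the dilated obstacle.

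**Proposition 5.1.** *There are constants $a_0=a_0(\alpha,\beta,U)>0$ and $c_0=c_0(\alpha,\beta)>0$ such that the flows of proposition 4.1 satisfy*

$$
a\ge a_0,\qquad h\ge c_0R .
$$

*Proof.* *Step 1: two flux identities.* We write meridian vectors as complex numbers and consider

$$
M=u\,(u+iv)+\tfrac12(Q^2-q^2),\qquad W=(u+iv)\,z/r^3 .
$$

In three-dimensional notation, with $G=-1/r$,

$$
M=u\,\mathbf u+\tfrac12(Q^2-q^2)\,\mathbf e_x,\qquad W=G_x\mathbf u+u\nabla G-(\mathbf u\cdot\nabla G)\,\mathbf e_x .
$$

Both fields are divergence free, because $\operatorname{div}\mathbf u=0$, $\partial_x\mathbf u=\nabla u$ and $\Delta G=0$. So their outward fluxes, taken with the weight $y\,d\ell$, sum to zero.

We cut the flow region along a large half-circle $r=\mathrm{const}$ and along the image of $|\zeta-1|=\rho$. We also remove small circular neighbourhoods of the two zeros of $f$, which are $\zeta=0$ and one point of $(1,\infty)$. The axis contributes no flux. On $\Gamma$ the velocity is $qe^{i\theta}$ and the outward normal is $-ie^{i\theta}$.

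The normal component of $M$ on $\Gamma$ is $\frac12(Q^2-q^2)\sin\theta$. It vanishes on the free streamline and on the tube. By lemmas 3.1(b) and 3.2(b), the flux through the jet tends to $-\frac14(Q^2+1)h^2$. By lemma B.2, the flux through the large half-circle tends to $-Um$. The small arcs do not contribute in the limit. Therefore

$$
\int_0^R(Q^2-q^2)\,y\,dy=\tfrac12h^2\,(Q^2+1+2U),\tag{5.1}
$$

where the integral is taken along the obstacle.

The normal component of $W$ on $\Gamma$ is $-qy/r^3$. Since $|W|\le Q/r^2$, each of the three circular arcs carries a flux of modulus at most $2Q$, and the flux through the jet tends to zero. Therefore

$$
\int_\Gamma\frac qQ\,\frac{y^2}{r^3}\,d\ell\le6.\tag{5.2}
$$

*Step 2: the cavity is not slender.* In proving $a\ge a_0$ we may assume $a\le1/4$. We claim that

$$
H\ge c\,(1-U)^2.\tag{5.3}
$$

We may assume $H\le1$. By (3.1), $b\ge\pi/(\pi+\beta)>1/2$. So $[1/3,1/2]\subset[a,b]$.

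Let $\phi$ be the velocity potential, so that $\phi_t=\psi_\tau/y$ and $|\nabla_\zeta\phi|=q|f'|$. Put $d=\sqrt H$. We follow $\phi-Qx$ around the rectangle $[1/3,1/2]\times[0,d]$.

On the bottom side, $(\phi-Qx)_t=Q|f'|(1-\cos\theta)\ge0$. On the vertical sides $|f'|\le C$ by (3.4), so $\phi-Qx$ changes there by at most $CQd$.

On the top side, lemma 3.1(c) and the gradient estimate for harmonic functions give $|f'-1|\le CH/d$. The function $\chi=\psi-Uy^2/2$ solves (3.7), and $|\chi|\le H^2/2$ by lemma 3.2(a). As $y$ is positive and harmonic, $|\nabla y|/y\le C/\tau$. The scaled interior estimate then gives $|\nabla\chi|\le CH^2/d$ on the top side. Since $y\ge d$ there,

$$
(\phi-Qx)_t=(U-Q)\,x_t+\chi_\tau/y\le U-Q+CQ\sqrt H .
$$

Comparing the four sides gives $Q-U\le CQ\sqrt H$. As $Q\ge1$, this implies (5.3).

*Step 3: the obstacle is not small.* On the obstacle $|x|\le Cy$, because $\alpha\le\theta\le\beta$. Consider next the rising part of the free streamline, on which $y$ goes from $R$ to $H$. There $0<\theta\le\beta$, so $x\ge-Cy$. Also $x$ is a convex function of $y$, because $\theta$ is nonincreasing.

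At the highest point, lemma 3.1(d) and (5.3) give $x\le C\le C(1-U)^{-2}H$. By convexity, $r\le C(1-U)^{-2}y$ on the whole rising part. There $q=Q$ and $d\ell\ge dy$, so (5.2) yields

$$
\log(H/R)\le C(1-U)^{-6}.
$$

With (5.3) this bounds $R$ from below in terms of $\alpha,\beta,U$. On the other hand, $R\le\int_0^a|f'|\le Ca^{1-1/p}$ by (3.6). Hence $a\ge a_0$.

*Step 4: the jet is not thin.* On the obstacle $r\le Cy$, so (5.2) gives

$$
\int_0^R\frac qQ\,\frac{dy}y\le C_1
$$

with $C_1=C_1(\alpha,\beta)$. Let $c_1=e^{-C_1-1}$. Then $\int_{c_1R}^R(1-q/Q)\,dy/y\ge1$. Since $0\le q\le Q$, it follows that

$$
\int_0^R\big(1-q^2/Q^2\big)\,y\,dy\ge c_1^2R^2 .
$$

By (5.1) and $Q\ge1>U$, the left-hand side is at most $2h^2$. So $c_0=c_1/\sqrt2$ will do. ∎

## 6. Proofs of theorems 2.1 and 2.2

*Necessity of $U<1$.* Suppose that $P_U(\mathcal N)$ has a solution with $U\ge1$. Lemma 3.3 with $Z=[a,1)$ and $Q=1$ gives $q\le U$ everywhere. By reflection, $f$ has a simple pole at $\infty$, so lemma B.2 applies. It gives

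$$
u=U+\frac{h^2}{4x^2}+O(|x|^{-3})
$$

far out on the upstream axis. This contradicts $q\le U$.

*Removal of the tube.* Let $0<U<1$. Fix $\delta<\min(a_0,1/2)$ and apply proposition 4.1 with $\varepsilon_n\to0$. By proposition 5.1 the alternative $a_n=\delta$ does not occur. Hence $b_n=1-\varepsilon_n$.

By (3.6), the length of the dilated obstacle is bounded from below, and so is its radius. By proposition 5.1 and lemma 3.1, the numbers $h_n$ therefore lie between two positive constants. Along a subsequence,

$$
a_n\to a\in[a_0,a_*],\qquad\nu_n\rightharpoonup\nu,\qquad\mu_n\rightharpoonup\mu,\qquad h_n\to h_*>0,\qquad1/Q_n\to k\in[0,1].
$$

By lower semicontinuity, $P^\mu(1)\le\liminf P^{\mu_n}(1)<\infty$. So the limit data are admissible, and their jet radius (3.3) satisfies $h\ge h_*$.

By lemma 3.2(c), the functions $\psi_n/Q_n$ converge to the stream function $\psi$ of the limit region with stream speed $kU$ and with $m=kh_*^2/2$. Relation (4.1) passes to the limit, and

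$$
q\le1\ \text{ in }\mathbb H,\qquad\psi_\tau=y\,|f'|\ \text{ almost everywhere on }(a,1).\tag{6.1}
$$

We show that $k=1$. Integrating the identity in (6.1) gives

$$
\int_{1-2\rho}^{1-\rho}\frac{\psi_\tau}{y}\,dt\ge|f(1-\rho)-f(1-2\rho)| .
$$

Let $\rho\to0$. By lemma 3.2(b) the left-hand side tends to $\frac{2m}{\pi h}\log2$. By lemma 3.1(b) the right-hand side tends to $\frac h\pi\log2$. Hence

$$
h^2\le2m=kh_*^2\le h^2 .
$$

So $k=1$, $h=h_*$ and $m=h^2/2$. This proves (P2). Condition (P4) follows from lemmas 3.1(b) and 3.2(b), together with $\mu(\{1\})=0$.

*Continuity up to the boundary.* By (6.1) and (3.8), $P^\mu=-\pi g$ almost everywhere on $(a,1)$. By lemma A.1 this holds everywhere on $[a,1)$, and $P^\mu$ is continuous on $\mathbb C\setminus\{1\}$. In particular $\mu$ has no atoms, not even at $a$.

As in section 4, it follows that $f'$ is continuous and has no zeros on $\overline{\mathbb H}\setminus\{0,1\}$, and that the velocity is continuous on $\overline{\mathbb H}\setminus\{1\}$. Also $q=1$ on $[a,1)$. This proves (P3), and (P1) for a dilate of $\mathcal N$. The substitution $(f,\psi,h)\mapsto(Lf,L^2\psi,Lh)$, $L>0$, preserves velocities. A suitable $L$ turns the dilate into $\mathcal N$ itself. Theorem 2.1 is proved.

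*Properties of the solution.* On $(a,1)$ the function $\log|f'|=\log(\psi_\tau/y)$ is locally Hölder continuous. By Privalov's theorem, $\log f'$ is locally Hölder continuous up to this interval. Schauder estimates for (3.7) then give $\psi\in C^{2,\gamma}$, and hence $\log f'\in C^{1,\gamma}$. Repeating the argument shows that $f$ and $\psi$ are smooth up to $(a,1)$.

In the $z$-plane, $\psi$ solves an analytic elliptic equation with $\psi=0$ and $|\nabla\psi|=y>0$ on the free streamline. The regularity theorem of Kinderlehrer and Nirenberg [KN77] for such overdetermined boundary conditions shows that this curve is analytic.

The subharmonic function $q^2$ is at most $1$ and is not constant, since $q\to U$ at infinity. The strong maximum principle gives $q<1$ in the liquid and on the axis. Hopf's lemma and (3.9) give $\kappa<0$ at every smooth point of $\Gamma$ where $q=1$. Thus $\kappa<0$ on the free streamline, and $q<1$ on $(0,a)$.

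The vertex is a stagnation point by lemma B.3. On $(1,\infty)$ the velocity $u$ passes from $-1$ to $U$, so it vanishes somewhere. This proves (a) and (b) of theorem 2.2.

The derivation of (5.1) applies to the limit flow with $Q=1$. Here one uses dominated convergence on the cross-cuts of the jet. It gives $D=\pi h^2(1+U)$. Since $D<\pi R^2/2$, the upper bound for $h$ follows. The lower bound is inherited from proposition 5.1. This proves (c). ∎

## A. Logarithmic potentials

All measures here are finite, positive and supported in $[0,1]$. We use the continuity principle [R95, theorem 3.1.3]: if the restriction of $P^\mu$ to $\operatorname{supp}\mu$ is finite and continuous at a point of $\operatorname{supp}\mu$, then $P^\mu$ is continuous there as a function on $\mathbb C$.

**Lemma A.1.** *Let $g$ be continuous on a nondegenerate interval $I$. If $P^\mu\ge g$ almost everywhere on $I$, then $P^\mu\ge g$ everywhere on $I$. The same holds for $\le$. If $P^\mu=g$ on $I\cap\operatorname{supp}\mu$, then $P^\mu$ is continuous at each point of $I$ that has a neighbourhood meeting $\operatorname{supp}\mu$ only within $I$.*

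*Proof.* Let $t\in I$, and let $J\subset I$ be an interval with end point $t$. By scaling, the mean of $-\log|s-\cdot|$ over $J$ is at most $-\log|s-t|+C$, with an absolute constant $C$. The mean tends to $-\log|s-t|$ as $J$ shrinks. If $P^\mu(t)<\infty$, Fatou's lemma shows that the upper limit of the means of $P^\mu$ is at most $P^\mu(t)$. This proves the first statement. The second follows from lower semicontinuity, and the third from the continuity principle. ∎

**Lemma A.2.** *Let $g$ be continuous on a nondegenerate compact interval $I$. Among measures of a given positive mass on $I$, the functional*

$$
\frac1{2\pi}\int P^\mu\,d\mu+\int g\,d\mu
$$

*has exactly one minimizer, the equilibrium measure. Its potential is finite and continuous on $\mathbb C$. There is a constant $F$ such that*

$$
\tfrac1\pi P^\mu+g\ge F\ \text{ on }I,\qquad\tfrac1\pi P^\mu+g=F\ \text{ on }\operatorname{supp}\mu .
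$$

*The minimizer depends weakly continuously on $g\in C(I)$.*

*Proof.* By the Gauss–Frostman theorem [ST97, theorem I.1.3], there is a unique minimizer. The same theorem gives a constant $F$ such that $\frac1\pi P^\mu+g\le F$ on the support, and $\frac1\pi P^\mu+g\ge F$ on $I$ outside a set of capacity zero. Such a set has Lebesgue measure zero, so lemma A.1 gives the stated relations and the continuity of $P^\mu$.

The energy is weakly lower semicontinuous. If $g_n\to g$ uniformly, every weak limit point of the corresponding minimizers therefore minimizes the functional for $g$. Uniqueness gives the last statement. ∎

## B. Behaviour at the symmetry axis

We use Weinstein's correspondence [W53]. If $\psi$ solves (2.1) and $k$ is a constant, then $\Psi=(\psi-k)/y^2$ is harmonic in $\mathbb R\times\mathbb R^4$ off the axis, where $y$ is the norm in $\mathbb R^4$. In terms of $\Psi$,

$$
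u=2\Psi+y\Psi_y,\qquad v=-y\Psi_x.\tag{B.1}
$$

**Lemma B.1.** *Let $\psi$ be a bounded solution of (2.1) in a half-disc of radius $\rho$ centred on the axis. Suppose that it takes the value $k$ continuously on the diameter. Then $\Psi$ is harmonic across the axis, and the velocity is smooth up to the axis. In the concentric half-disc of radius $\rho/2$,*

$$
|\Psi|+q\le C\rho^{-2}\sup|\psi-k| .
$$

*Proof.* Locally $\Psi=o(y^{-2})$. Cutting off a test function at distance $\epsilon$ from the axis produces an error $o(\epsilon^{-2})\,\epsilon^{-2}\,\epsilon^4$. So $\Psi$ is weakly harmonic, and hence harmonic. Since $y^{-2}$ is locally integrable in $\mathbb R^4$, the mean value property bounds $\Psi$ and its derivatives. Now use (B.1). ∎

**Lemma B.2.** *Let $\psi$ solve (2.1) for large $r$, with boundary values $0$ on the negative axis and $m$ on the positive axis. If $\psi-Uy^2/2$ is bounded, then*

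$$
u+iv=U-\frac{m\,z}{2r^3}+O(r^{-3}).
$$

*Proof.* The function $\chi=\psi-\frac U2y^2-\frac m2(1+x/r)$ is a bounded solution that vanishes on the axis. By lemma B.1, $|\chi|\le C'y^2/r^3$ on a fixed large half-circle, for some $C'$. Both $y^2/r^3$ and $r$ are solutions. Comparison with $C'y^2/r^3+\epsilon r$, followed by $\epsilon\to0$, extends the bound to the exterior. By lemma B.1 and interior estimates, the velocity belonging to $\chi$ is $O(r^{-3})$. ∎

**Lemma B.3.** *If admissible data satisfy (4.1), then the flow of lemma 3.2 satisfies $q\to0$ as $\zeta\to0$.*

*Proof.* Near $0$, the derivative $f'$ is $\zeta^{-\alpha/\pi}$ times a continuous function without zeros. On a small half-disc, $\arg f'$ therefore varies by less than $\pi$, and $f$ is univalent. The image is a neighbourhood of the vertex in the region between the negative axis and the obstacle.

By lemma B.1, $0\le\psi\le C'y^2$ on the bounding half-circle, for some $C'$. The maximum principle gives the same bound inside. So $\Psi=\psi/y^2$ is a bounded harmonic function in a domain of $\mathbb R^5$, and it vanishes on the rotated obstacle away from the vertex.

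Since $\alpha>0$, this domain satisfies an exterior cone condition at the vertex. Hence $\Psi\to0$ there. Scaled gradient estimates up to the smooth wall give $r|\nabla\Psi|\to0$, and (B.1) completes the proof. ∎
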